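\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bU}{\overline U}
\newcommand{\bM}{\overline M}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Kv}{K^{\mathrm{vir}}}

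\title{Rational curves of degree at most four\\ and 2-Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Fano manifold $X$, let $m(X)+1$ be the least anticanonical degree of a dominating family of rational curves. Araujo et al.\ proved that $\PP^2$ is the only toric 2-Fano manifold with $m(X)=2$. We remove the toric hypothesis and also treat the next value of $m(X)$. The 2-Fano manifolds of dimension at least two with $m(X)\le3$ are exactly $\PP^2$, $\PP^3$, the quadrics $Q^3$ and $Q^4$, the adjoint variety $G_2/P_2$ and the Lagrangian Grassmannian $LG(3,6)$. No assumption is made on the index, the Picard number or the automorphism group. The bound is sharp, in that there are infinitely many non-homogeneous 2-Fano manifolds with $m(X)=4$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

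A projective manifold is \emph{Fano} if its first Chern class is positive. Such a manifold contains a rational curve through every point \cite{Mor79}, and in fact through every pair of points (see \cite[V.2]{Kol96}). Looking for a condition that plays a similar role for rational surfaces, de Jong and Starr \cite{dJS06,dJS07} imposed positivity on the second Chern character as well. A Fano manifold $X$ of dimension at least two is \emph{2-Fano} if $\ch_2(X)\cdot S>0$ for all surfaces $S\subset X$.

Classifications of 2-Fano manifolds are available under additional hypotheses: large index \cite{AC13}, or Picard number one together with a large group of automorphisms \cite{ABC22,AC24}. The known examples are reviewed in \cite{AC24}, and they suggest the following question.

\begin{question}\label{question}
Does every 2-Fano manifold have Picard number one?
\end{question}

For toric manifolds, a positive answer is the conjecture of Sano, Sato and Suyama \cite{SSS}, who verified it up to dimension eight. The papers \cite{ABC23,ABC26} approach that conjecture through the \emph{minimal projective bundle dimension} of a toric Fano manifold. By \cite{CFH}, it equals
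\[
m(X)=\min\{-K_X\cdot C \mid C\text{ is a free rational curve on }X\}-1,
\]
and we use this formula to define $m(X)$ for every Fano manifold. Toric Fano manifolds with $m(X)=1$ are not 2-Fano \cite{ABC23}. The main result of \cite{ABC26}, Theorem~1.2 there, says the same when $m(X)=2$ and $\dim X>2$. We prove the following.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold with $\dim X\ge2$ and $m(X)\le3$. Then $X$ is 2-Fano if and only if one of the following holds:
\begin{enumerate}
\item $m(X)=2$ and $X$ is isomorphic to $\PP^2$, $Q^3$ or $G_2/P_2$;
\item $m(X)=3$ and $X$ is isomorphic to $\PP^3$, $Q^4$ or $LG(3,6)$.
\end{enumerate}
\end{theorem}

Only the projective spaces in this list are toric, so Theorem~\ref{main} contains \cite[Theorem 1.2]{ABC26}. Together with results on large values of $m(X)$ \cite{CMS,CD}, it restricts any further example.

\begin{corollary}\label{cor}
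Let $X$ be a 2-Fano manifold of dimension $n$ other than $\PP^n$, $Q^3$, $Q^4$, $G_2/P_2$ and $LG(3,6)$. Then $4\le m(X)\le n-1$. If $\rho(X)\ge2$, then $4\le m(X)\le n-2$. In particular, all 2-Fano manifolds of dimension at most five have Picard number one.
\end{corollary}

The proof in \cite{ABC26} uses toric blowdowns and flips to reach a projective bundle on a large open set, and then finds a ruled surface on which $\ch_2$ is not positive. We also test $\ch_2$ on ruled surfaces, but we control them by deformation theory.

Our starting point is the work of Araujo and Castravet \cite{AC12}. It shows that, for $m(X)\in\{2,3\}$, each component of the family of minimal rational curves through a general point is $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$. Recognition theorems such as Mok's \cite{Mok} recover a manifold from this kind of information. However, they require Picard number one, irreducibility of the family, and knowledge of its embedding in the projectivized tangent space. We obtain what is needed in three steps.

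\begin{itemize}
\item[] \textbf{Step 1.} Show that minimal rational curves neither break nor lose freeness along any chain that starts at a general point. This produces an almost holomorphic fibration on a finite cover $X'$ of $X$.
\item[] \textbf{Step 2.} Show that the general fiber is one of the six manifolds in Theorem~\ref{main}.
\item[] \textbf{Step 3.} Show that the cover is trivial and that the base of the fibration is a point.
\end{itemize}

Section~\ref{sec:background} collects background on minimal rational curves. Section~\ref{sec:strategy} proves the estimates for ruled surfaces on which the argument rests. Steps 1, 2 and 3 occupy Sections~\ref{sec:step1}, \ref{sec:step2} and \ref{sec:step3}. We do not answer Question~\ref{question} in general, and Section~\ref{sec:appendix} explains what changes when $m(X)=4$.

\paragraph{Notation and conventions.}
The ground field is $\CC$. We write $Q^n$ for the smooth quadric of dimension $n$, $G_2/P_2$ for the five-dimensional adjoint variety of $G_2$, and $LG(3,6)$ for the six-dimensional Lagrangian Grassmannian. The space $\PP(V)$ parametrizes lines in $V$, and $\FF_e$ is a Hirzebruch surface. The degree of a rational curve is its anticanonical degree.

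\section{Background on minimal rational curves}\label{sec:background}

Throughout, $X$ is a 2-Fano manifold of dimension $n\ge2$, and
\[
d:=m(X)-1 .
\]
Our general reference is \cite{Kol96}.

\subsection{The family and its sheets}

A nonconstant map $f\colon\PP^1\to X$ is \emph{free} if $f^*T_X$ is nef. By minimality, a free map of degree $d+2$ is birational onto its image. It is \emph{standard} if $f^*T_X\cong\cO(2)\oplus\cO(1)^d\oplus\cO^{n-d-1}$.

Fix a connected component $M$ of the smooth moduli space of free rational curves of degree $d+2$. Let $\pi\colon U\to M$ be the universal $\PP^1$-bundle. The evaluation map $\ev\colon U\to X$ is smooth of relative dimension $d$. We call a connected component of one of its fibers a \emph{sheet}.

Let $\cM$ be the normalization of the closure of $M$ in the stack of stable maps, and let $\pi\colon\cU\to\cM$ be the universal curve. Then $\cU$ is the normalization of the closure of $U$ in the stack of one-pointed stable maps. The coarse spaces $\bM\supset M$ and $\bU\supset U$ are normal projective varieties. We use the $\mathbb Q$-Cartier classes
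\[
\psi=\omega_\pi,\qquad \delta=\pi_*\ev^*\ch_2(X),\qquad \kappa=\pi_*\ev^*(K_X^2),
\]
and we also write $\delta,\kappa$ for their pullbacks to $\bU$. The degree of $\delta$ (resp.\ $\kappa$) on a curve is the degree of $\ch_2(X)$ (resp.\ $K_X^2$) on the 2-cycle that the curve sweeps out. Therefore
\begin{equation}\label{eq:nef}
\delta\text{ and }\kappa\text{ are nef, and they vanish on the same curves.}
\end{equation}
Both are positive on any curve in $\bM$ that meets $M$. Hence they are positive on any curve in a fiber of $\bU\to X$ that meets $U$.

Let
\[
\bU\xrightarrow{\ \varepsilon\ }X'\xrightarrow{\ q\ }X
\]
be the Stein factorization of $\ev$. Rational curves of degree at most $d+2$ through a general point are free, so the general fiber of $\bU\to X$ lies in $U$. The compact sheets are the fibers of $\varepsilon$ over the dense open set $X'\setminus\varepsilon(\bU\setminus U)$. Over this set $\varepsilon$ is smooth, and on it $q$ is \'etale.

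\subsection{The tangent map}

Differentiating $\ev$ along the fibers of $\pi$ gives a section $\theta$ of $\psi\otimes\ev^*T_X$ on $U$. On a sheet $H$ over $x$, it defines the \emph{tangent map} $\tau\colon H\dashrightarrow\PP(T_xX)$.

\begin{theorem}[\cite{Keb,HM04}, {\cite[Proposition 10]{HM98}}]\label{thm:tangent}
Consider a family of free rational curves of minimal degree on a Fano manifold. On a sheet over a general point, $\tau$ is a finite morphism, birational onto its image. If $W$ is the distribution spanned by these images, then the Frobenius bracket of $W$ vanishes on the $2$-planes corresponding to their tangent lines.
\end{theorem}

Part (2) of the next lemma is Mok's parallel transport of the second fundamental form \cite{Mok}. We include a proof because we need it for curves that may not be standard.

\begin{lemma}\label{lem:transport}
Let $C$ be a fiber of $U\to M$, let $f=\ev|_C$, and let $T^+\subset f^*T_X$ be the sum of the summands of positive degree. Let $u\in C$, let $x=f(u)$, and let $H$ be the sheet through $u$.
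\begin{enumerate}
\item The $1$-jet of $\theta|_H$ at $u$ is the linear map
\[
H^0(f^*T_X(-u))/H^0(T_C(-2u))\longrightarrow T_xX\otimes\psi_u,\qquad \zeta\mapsto\zeta'(u).
\]
Its image is $T^+_u\otimes\psi_u$. In particular, $f$ is standard if and only if $\tau$ is defined and immersive at $u$.
\item The second derivatives of $\theta|_H$ define a map $\II_u\colon S^2T_uH\otimes\psi_u^{-1}\to T_xX/T^+_u$. As $u$ varies in $C$, these maps form a homomorphism between trivial bundles.
\end{enumerate}
Consequently, the dimension $w(C)=\rk T^++\rk\II_u$ of the span of the $2$-jet of $\theta|_H$ at $u$ does not depend on $u\in C$.
\end{lemma}

\begin{proof}
The complement of the zero section in $\psi^{-1}|_H$ parametrizes maps $h\colon\PP^1\to X$ with $h(0)=x$, modulo automorphisms of $\PP^1$ tangent to the identity at $0$. On it, $\theta$ is the function $h\mapsto h'(0)$. Differentiating gives (1).

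Second derivatives are well defined modulo the span of the $1$-jet. For $a\ge j$, the spaces $H^0(\cO_C(a)(-ju))$ form the bundle $\cO(-j)^{a-j+1}$ as $u$ varies. Hence the spaces $T_uH=H^0(f^*T_X(-u))/H^0(T_C(-u))$ form the bundle $\cO(-1)^d$. Since $\psi^{-1}|_C=\cO(2)$ and $f^*T_X/T^+$ is trivial, (2) follows.
\end{proof}

\subsection{Recognition and positivity theorems}

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{\cite{OSWW}} A Fano manifold whose elementary contractions are all smooth $\PP^1$-fibrations is a complete flag manifold $G/B$.
\item \textup{\cite{Mok}} Let $F$ be a Fano manifold of Picard number one with a family of free rational curves of minimal degree. Suppose that their variety of tangent directions at a general point is projectively equivalent to that of the lines on an irreducible compact Hermitian symmetric space $F_0$ of the same dimension as $F$. Then $F\cong F_0$.
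\item \textup{\cite[Proposition 1.2]{AW}} Let $F$ be a Fano manifold of Picard number one that is chain connected by a proper family of irreducible rational curves. A vector bundle on $F$ that is trivial on every member of the family is trivial.
\item \textup{\cite{CMS}} Every Fano manifold $F$ satisfies $m(F)\le\dim F$, with equality only for projective space.
\end{enumerate}
\end{theorem}

We also use the following standard consequence of the positivity of direct images.

\begin{theorem}[{\cite[Proposition 4.1]{Dru}}; see also \cite{CP}]\label{thm:positivity}
Let $N\to Y$ be a surjective morphism of projective manifolds with connected general fiber $Z$, and let $\cG\subset T_N$ be the kernel of its differential. Let $L$ be an ample $\mathbb Q$-divisor on $N$ such that $K_Z+L|_Z$ is ample. Then $L-c_1(\cG)$ is pseudoeffective.
\end{theorem}

\section{The general strategy}\label{sec:strategy}

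From here through the proof of Theorem~\ref{main}, we assume that $d\le2$.

\subsection{Ruled surfaces}

Let $B$ be a smooth projective curve and $\gamma\colon B\dashrightarrow U$ a rational map. Over the domain of $\gamma$ we have a $\PP^1$-bundle with a section and a map to $X$. A \emph{model} of $\gamma$ is a completion of these data: a smooth projective surface $p\colon S\to B$, a section $\sigma$, and a morphism $f\colon S\to X$. The model is \emph{minimal} if $f$ contracts no $(-1)$-curve in a fiber of $p$. There is a unique minimal model, namely the minimal resolution of the normalization of the image of $(p,f)$.

Given any model, successively contract $(-1)$-curves that lie in fibers and miss $\sigma$. This gives a morphism $\mu\colon S\to S_0$ to a $\PP^1$-bundle which is an isomorphism near $\sigma$. Let $E_1,\dots,E_k$ be the total transforms of its exceptional curves, and let $\Phi$ be the class of a fiber. Set
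\[
V=f^*T_X,\qquad A=c_1(V),\qquad e=-\sigma^2,\qquad a_j=A\cdot E_j .
\]
The degrees of $\delta$ and $\kappa$ on $B\to\bU$ are $\delta(\gamma)=\ch_2(V)\in\frac12\mathbb Z$ and $\kappa(\gamma)=A^2$. We define
\begin{equation}\label{eq:D}
D=\delta(\gamma)+\frac{de}{2}+\sum_{j=1}^k\Big(2-\frac{a_j}{2}\Big).
\end{equation}
Unless we say otherwise, these numbers refer to the minimal model.

\begin{lemma}\label{lem:numerics}
\leavevmode
\begin{enumerate}
\item On any model, $a_j\le d+2$. On the minimal model, $1\le a_j\le d+1$.
\item On any model, $D=\deg Rp_*V(-\sigma)+2k-e$. In particular, $D$ is an integer.
\item If $\gamma$ is a nonconstant map to a sheet, then $\kappa(\gamma)=(d+2)^2e-\sum a_j^2$ and $e\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $A$ is nef and $\Phi-E_j$ is effective, so $a_j\le d+2$. Now let $S$ be minimal. Each $E_j$ contains a $(-1)$-curve, so $a_j\ge1$. If $a_j=d+2$, the same equality holds for the first blowup in that fiber. No further center can then lie on the strict transform of the fiber of $S_0$, since $A$ is nef. This strict transform is a $(-1)$-curve contracted by $f$, a contradiction.

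(2) We have $-\omega_p\equiv2\sigma+e\Phi-\sum E_j$ and $Rp_*\cO(-\sigma)=0$. Riemann--Roch gives
\[
\deg Rp_*V(-\sigma)=\ch_2(V)-A\cdot\big(\sigma+\tfrac12\omega_p\big)=\delta(\gamma)+\tfrac12\Big((d+2)e-\sum a_j\Big).
\]

(3) Here $A\cdot\sigma=0$, so $A\equiv(d+2)(\sigma+e\Phi)-\sum a_jE_j$. Take the square and use $\kappa(\gamma)>0$.
\end{proof}

\subsection{Three estimates}

The first estimate concerns the canonical class. Part (1) is a form of the computation of de Jong and Starr \cite{dJSdiv}. On a general sheet it gives the formula of \cite{AC12}.

\begin{lemma}\label{lem:canonical}
Let $\Kv$ be the pullback to $\cU$ of the virtual canonical class of the stack of one-pointed stable maps, so that $\Kv|_U=K_U$.
\begin{enumerate}
\item If $\Gamma\subset\bU$ is a curve meeting $U$, then $(\ev^*K_X-\Kv)\cdot\Gamma\ge(\delta+\frac d2\psi)\cdot\Gamma$. Equality holds if $\Gamma\subset U$.
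\item The class $\Kv-K_{\cU}$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a finite cover $B\to\Gamma$ that lifts to $\cU$. As a model $S$, take the minimal resolution of the total space of the corresponding family of stable maps. Then $e=\psi\cdot B$, and $k$ is the number of nodes in the family, counted with multiplicity.

The virtual tangent complex relative to $X$ is an extension of the tangent complex of the stack of one-pointed prestable curves by $Rp_*V(-\sigma)$. The former has degree
\[
k-\deg Rp_*\omega_p^{-1}(-\sigma)=k-(e-k).
\]
Thus $(\ev^*K_X-\Kv)\cdot B=D$. The sum in \eqref{eq:D} is nonnegative because $a_j\le d+2\le4$, and it is empty if $\Gamma\subset U$.

(2) Work \'etale locally. Embed the moduli stack, with ideal $I$, in a smooth variety $P$. Its perfect obstruction theory \cite{BF} can be written as $[\cO^c\to\Omega_P]$, with a surjection $\cO^c\to I/I^2$ given by functions $h_1,\dots,h_c\in I$. The reduced closure $N$ of $U$ has pure codimension $c$ in $P$.

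Map the Koszul complex of $h_1,\dots,h_c$ to a free resolution of $\cO_N$ and dualize. We obtain a homomorphism
\[
\omega_N=\mathcal Ext^c(\cO_N,\omega_P)\longrightarrow\omega_P\otimes\det(\cO^c)^\vee|_N .
\]
Its target is the virtual canonical bundle, and on $U$ it is the adjunction isomorphism. Compose it with the trace map for the normalization of $N$. This shows that the canonical identification of $K_{\cU}$ with $\Kv$ on $U$ extends to a regular homomorphism $\cO(K_{\cU})\to\cO(\Kv)$.
\end{proof}

On the smooth locus of $\cU$, let $\cV\subset T_{\cU}$ be the kernel of the differential of $\ev$. Let $R\ge0$ be the degeneracy divisor of $T_{\cU}/\cV\to\ev^*T_X$.

By a \emph{test curve} we mean a general complete intersection curve of very ample divisors on $\bU$. It meets $U$, avoids any prescribed closed set of codimension two, and has positive degree on any prescribed nonzero effective divisor. Its intersection numbers with divisors on $\cU$ are computed on a finite cover that lifts to $\cU$.

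\begin{corollary}\label{cor:test}
Every test curve $\Gamma$ satisfies $c_1(\cV)\cdot\Gamma\ge(\delta+\frac d2\psi+R)\cdot\Gamma$. Moreover, $d\ne0$.
\end{corollary}

\begin{proof}
We have $c_1(\cV)=\ev^*K_X-K_{\cU}+R$, so the inequality follows from Lemma~\ref{lem:canonical}. If $d=0$, then $\cV=0$ and $\delta\cdot\Gamma\le0$. But $\dim M=n-1\ge1$, so $\pi(\Gamma)$ is a curve meeting $M$, and $\delta\cdot\Gamma>0$.
\end{proof}

So $d\in\{1,2\}$ from now on. The second estimate counts deformations.

\begin{lemma}\label{lem:deform}
Suppose that $B=\PP^1$ and $e\ge0$. Fix $r\ge0$ points in the domain of $\gamma$. Deforming $(S,f)$ yields a family of dimension at least $D+d-rd$ of maps $\gamma'\colon\PP^1\dashrightarrow U$ with the following properties: $\ev\circ\gamma'=\ev\circ\gamma$, the map $\gamma'$ agrees with $\gamma$ at the $r$ points, and $\gamma'$ has the same invariants $\delta,e,k,a_j$ as $\gamma$.
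\end{lemma}

\begin{proof}
We have $S_0=\FF_e$, with minimal section $\sigma$. The sequences of $k$ blowups of $\FF_e$ away from $\sigma$ are parametrized by a smooth variety of dimension $2k$. Consider the pairs $(S',f')$, where $S'$ is such a blowup and $f'\colon S'\to X$ agrees with $f$ on $\sigma$.

The general ruling is free, so $R^1p_*V(-\sigma)$ is torsion and $H^2(V(-\sigma))=0$. By the usual estimate for spaces of morphisms \cite[I.2, II.1]{Kol96}, the space of pairs has dimension at least
\[
2k+\chi(V(-\sigma))=D+e+d+2
\]
at $(S,f)$. Prescribing a value of $\gamma'$ imposes at most $d$ conditions.

A $(-1)$-curve in a fiber of $S'$ has class $E_j$ or $\Phi-E_j$, so $(S',f')$ is minimal by Lemma~\ref{lem:numerics}(1). By uniqueness of minimal models, the pairs defining a given $\gamma'$ form finitely many orbits under the automorphisms of $\FF_e$ over $\PP^1$ that preserve $\sigma$. This group has dimension $e+2$.
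\end{proof}

\begin{corollary}\label{cor:twopoints}
Let $H$ be a sheet and let $\gamma\colon\PP^1\dashrightarrow H$ be nonconstant. If $d=1$, assume that $\gamma$ is birational. If $d=2$, assume that $\delta(\gamma)<2\delta(\gamma_1)$ for every nonconstant $\gamma_1\colon\PP^1\dashrightarrow H$. Then $\gamma$ is birational onto its image. Up to rescaling, only finitely many of its deformations send $0$ and $\infty$ to two given distinct points of $H$. In particular, $D\le d+1$.
\end{corollary}

\begin{proof}
Birationality of $\gamma$ and of its deformations follows from the assumptions. The finiteness is then clear for $d=1$.

Let $d=2$, and suppose that the image curve moves with two points $u_0\ne u_\infty$ fixed. Complete to a one-parameter family of two-pointed stable maps to the closure of $H$ in $\bU$. The two marked sections are contracted by a generically finite map, so both have negative self-intersection. A $\PP^1$-bundle cannot have two disjoint negative sections. Hence the marked points lie on different components of some fiber. By stability, at least two noncontracted components of that fiber have images meeting $\{u_0,u_\infty\}$. Since $\delta$ is nef, this contradicts the assumption on $\delta(\gamma)$.

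Finally, Lemma~\ref{lem:deform} with $r=2$ gives $D-d\le1$.
\end{proof}

The third estimate measures the effect of a broken ruling on $\ch_2$. Let $\gamma\colon\PP^1\dashrightarrow H$ be a nonconstant map to a sheet over $x$, and assume that its general ruling is standard. The tangent directions of the rulings at $x$ define a subbundle $\cO(-t)$ of $T_xX\otimes\cO_{\PP^1}$. The affine tangent spaces of $\tau(H)$ define a subbundle $\widehat T$ of rank $d+1$, whose degree we denote by $-g\le0$. The derivative of $f$ maps the normal bundle $\cO(-e)$ of $\sigma$ nontrivially to $\cO(-t)$. Hence
\begin{equation}\label{eq:te}
1\le t\le e .
\end{equation}

\begin{lemma}\label{lem:gauss}
In this situation,
\[
2\delta(\gamma)\le(d+4)e-2t-2g-\begin{cases}0&\text{if }k=0,\\ 2+\sum a_j&\text{if }k\ge1.\end{cases}
\]
If $k=0$ and equality holds, then every ruling is standard.
\end{lemma}

\begin{proof}
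Let $V_0=(\mu_*V)^{\vee\vee}$, a vector bundle on $S_0=\FF_e$. Set
\[
l(V)=\chi(V_0)-\chi(V)=\operatorname{length}(V_0/\mu_*V)+\operatorname{length}(R^1\mu_*V),
\]
and define $l(V^\vee)$ in the same way. Riemann--Roch gives
\[
l(V)+l(V^\vee)=2\ch_2(V_0)-2\ch_2(V),\qquad l(V)-l(V^\vee)=\sum a_j .
\]
Suppose that $k\ge1$. The last exceptional curve $E$ is not contracted by $f$, so $V|_E$ has a summand of degree at least $2$. Then $H^1(E,V^\vee)\ne0$, and therefore $R^1\mu_*V^\vee\ne0$. It follows that $l(V)+l(V^\vee)\ge2+\sum a_j$.

It remains to bound $\ch_2(V_0)$. Let $0=V_3\subset V_2\subset V_1\subset V_0$ be the saturated filtration that induces the Harder--Narasimhan filtration on the general ruling. Put $\xi=\sigma+e\Phi$ and $G_i=(V_i/V_{i+1})(-i\xi)$. Each $G_i$ is torsion free and trivial on the general ruling. So $c_1(G_i)$ is a multiple of $\Phi$, the sheaf $G_i(-\sigma)$ has zero direct image on $\PP^1$, and
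\[
\ch_2(G_i)=\chi(G_i(-\sigma))=-\operatorname{length}R^1p_*G_i(-\sigma)\le0 .
\]
If equality holds, then $G_i(-\sigma)$ has no cohomology on any ruling, so $G_i$ is trivial on every ruling. Using $\xi^2=e$ and $\xi\cdot\sigma=0$, we find
\[
2\ch_2(V_0)=(d+4)e+2\big(c_1(V_1)+c_1(V_2)\big)\cdot\sigma+2\sum\ch_2(G_i).
\]
By Lemma~\ref{lem:transport}(1), the bundles $V_2|_\sigma$ and $V_1|_\sigma$ map generically isomorphically to $\cO(-t)$ and $\widehat T$. Thus $c_1(V_2)\cdot\sigma\le-t$ and $c_1(V_1)\cdot\sigma\le-g$. Both assertions follow.
\end{proof}

\subsection{The five types of compact sheets}

As in \cite{AC12}, the canonical class formula determines the compact sheets. On such a sheet $H$, Lemma~\ref{lem:canonical} gives
\[
-K_H\equiv\delta+\tfrac d2\psi ,
\]
and both $\delta$ and $\psi$ are positive on every curve of $H$. If $d=1$, then $H\cong\PP^1$ and $\deg\psi\le3$. If $d=2$, then $-K_H$ has degree at least $2$ on every curve, so $H$ is $\PP^2$ or $\PP^1\times\PP^1$.

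By a \emph{line} in $H$ we mean $H$ itself if $d=1$, and a line of $\PP^2$ or a ruling of $\PP^1\times\PP^1$ if $d=2$. Let $e_0$ and $\delta_0$ be the degrees of $\psi$ and $\delta$ on a line. Let $w$ be the dimension of the span of $\theta$ on a general sheet. The possibilities are as follows, where the last column uses the birationality in Theorem~\ref{thm:tangent}.
\[
\begin{array}{l|l|c|c|c}
\text{type}&(H,\psi)&e_0&\delta_0&w\\\hline
\text{linear}&(\PP^d,\cO(1))&1&(d+2)/2&d+1\\
\text{conic}&(\PP^1,\cO(2))&2&1&3\\
\text{cubic}&(\PP^1,\cO(3))&3&1/2&3\text{ or }4\\
\text{quadric}&(\PP^1\times\PP^1,\cO(1,1))&1&1&4\\
\text{Veronese}&(\PP^2,\cO(2))&2&1&4,\ 5\text{ or }6
\end{array}
\]
All compact sheets have the same type, since they form a connected smooth family.

In the cubic type, let $U^0$ be the union of all compact sheets. In the other types, let $U^0$ be the union of those compact sheets on which the span of $\theta$ has dimension $w$. Then $U^0=\varepsilon^{-1}(X^0)$ for a dense open set $X^0\subset X'$.

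Outside the cubic type, no nonzero section of $\psi$ on a compact sheet vanishes to order three at a point. So the span of $\theta$ is the span of any of its $2$-jets, and a point of a fiber $C$ of $\pi$ lies in $U^0$ if and only if its sheet is compact and $w(C)=w$.

\section{Step 1: Compactness of sheets along chains}\label{sec:step1}

\begin{theorem}\label{thm:saturated}
Every fiber of $\pi\colon U\to M$ that meets $U^0$ is contained in $U^0$.
\end{theorem}

Fix such a fiber $C$ and a point $u\in C$, and let $H$ be the sheet through $u$. It suffices to prove that $H$ is compact. The linear type is handled by a known argument; compare \cite{Ara}.

\begin{lemma}\label{lem:linear}
In the linear type, $H$ is compact.
\end{lemma}

\begin{proof}
Take a sheet $H_1\subset U^0$ meeting $C$. The pullback of $U\to M$ to $H_1\cong\PP^d$ has a section with normal bundle $\cO(-1)$, so it is the blowup of $\PP^{d+1}$ at a point $o$. We obtain a morphism $h\colon\PP^{d+1}\to X$. Since $\tau$ embeds $H_1$ linearly, $h$ is immersive at $o$ and maps every line $\ell\ni o$ to a standard curve.

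On such a line, $dh$ maps $T_{\PP^{d+1}}|_\ell$ generically injectively to $T^+$. These bundles have the same rank and degree, so this map is an isomorphism. Hence $h$ is an immersion whose normal bundle is trivial on all lines through $o$. That bundle is trivial by \cite[Theorem I.3.2.1]{OSS}. So every line of $\PP^{d+1}$ maps to a member of $M$. The lines through the point corresponding to $u$ give a compact $d$-dimensional subvariety of $H$, which must be $H$.
\end{proof}

For the rest of this section, the type is not linear.

\begin{lemma}\label{lem:nonlinear}
In the conic, quadric and Veronese types, the span of $\theta|_H$ has dimension at least $d+2$, and the general point of $H$ is standard.
\end{lemma}

\begin{proof}
The first claim holds because $w(C)=w\ge d+2$. In the conic and quadric types, $\tau$ embeds the sheets in $U^0$, so $C$ is standard. Being standard is an open condition.

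Suppose that the type is Veronese and $C$ is not standard. Then $\rk T^+\le2$, so $\rk\II_u\ge2$. We can therefore choose linear forms $s_0,s_1,s_2$ in $\theta|_H$ such that $s_0$ has order at most one at $u$, while $s_1,s_2$ have order two and linearly independent leading terms. These satisfy no homogeneous polynomial relation: the terms of a relation with the highest power of $s_0$ would have the lowest order at $u$, and they cannot cancel. Thus $\tau$ is generically finite on $H$, and Lemma~\ref{lem:transport}(1) applies.
\end{proof}

The next lemma prevents a line from splitting into two halves.

\begin{lemma}\label{lem:half}
If $d=2$, then every nonconstant $\gamma\colon\PP^1\dashrightarrow H$ satisfies $\delta(\gamma)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\delta(\gamma)=\frac12$. Since
\[
D=\tfrac12+e+\sum\big(2-\tfrac{a_j}2\big)
\]
is an integer, we have $k\ge1$ and $D\ge2$. By Lemma~\ref{lem:deform}, $\gamma$ moves in a family of dimension at least $4$, so its image moves in the surface $H$. We may therefore assume that $v=\gamma(0)$ is a standard point of $H$.

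Corollary~\ref{cor:twopoints} gives $D\le3$, so $e\le2$. Lemma~\ref{lem:gauss} reads
\[
2t+2g+\sum a_j\le6e-3 .
\]
If $e=1$, then $t=1$, $g=0$, $k=1$ and $a_1=1$, so $D=3$. If $e=2$, then $D=3$, and $a_j\le3$ forces $k=1$ and $a_1=3$. In both cases
\[
D=3,\qquad t\le2,\qquad t+g\le3 .
\]
The same holds for every deformation $\gamma'$ with $\gamma'(0)=v$. These deformations depend on at least three parameters, so their images cover a dense subset of $H$.

We claim that the image of each $\tau\circ\gamma'$ lies in the embedded tangent plane of $\tau$ at $v$. This is clear if the image is a line. Otherwise it is a smooth conic, spanning a three-dimensional subspace $\Pi\subset T_xX$, and $g\le1$. The affine tangent spaces of the conic form a subbundle $J\cong\cO(-1)^2$ of both $\Pi\otimes\cO$ and $\widehat T$. The line bundle $\widehat T/J$ has degree $2-g>0$, so its map to $(T_xX/\Pi)\otimes\cO$ vanishes. Hence $\widehat T=\Pi\otimes\cO$, which proves the claim.

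It follows that $\tau(H)$ lies in a plane. This contradicts Lemma~\ref{lem:nonlinear}.
\end{proof}

A \emph{limit line} is a $1$-cycle in $\bU$ that is a limit of lines in compact sheets. It is connected, its components are rational, and it lies in a fiber of $\ev$.

\begin{lemma}\label{lem:unbroken}
Let $\Lambda$ be a limit line and $\Gamma$ a component of $\Lambda$ that meets $H$. Let $\gamma\colon\PP^1\dashrightarrow H$ be given by the normalization of $\Gamma$. Then $\delta(\gamma)=\delta_0$, $k=0$ and $e=e_0$.
\end{lemma}

\begin{proof}
By nefness, $\delta(\gamma)\le\delta_0$ and $\kappa(\gamma)\le\kappa\cdot\Lambda=(d+2)^2e_0$. Corollary~\ref{cor:twopoints} applies, by Lemma~\ref{lem:half} when $d=2$. So $D\le d+1$.

The equality $\delta(\gamma)=\delta_0$ follows from Lemma~\ref{lem:half} when $d=2$, and it is automatic in the cubic type. In the conic type, Lemma~\ref{lem:nonlinear} and \eqref{eq:te} give $e\ge t\ge2$, and each term of the sum in \eqref{eq:D} is at least $1$. If $\delta(\gamma)=\frac12$, then $D\le2$ forces $k=0$, and integrality of $D$ forces $e=3$. This gives $\kappa(\gamma)=27>18$, which is impossible.

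Thus $\Gamma$ has multiplicity one in $\Lambda$, and $\delta$ vanishes on the other components. By \eqref{eq:nef}, so does $\kappa$. Lemma~\ref{lem:numerics}(3) now gives
\[
(d+2)^2(e-e_0)=\sum a_j^2 .
\]
If $k\ge1$, then $e\ge e_0+1$. Since $a_j\le3$, we get $D>\delta_0+\frac d2(e_0+1)$. The right side is at least $d+1$ in each of the four types, a contradiction.
\end{proof}

\begin{lemma}\label{lem:free}
In the conic, cubic and Veronese types, every limit line that meets $H$ is contained in $H$. In the quadric type, every limit line through a standard point of $H$ consists of standard points of $H$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a component through the given point. By Lemma~\ref{lem:unbroken}, its model is a morphism $f\colon\FF_e\to X$ with $e=e_0$. It suffices to show that all rulings are free (resp.\ standard). Indeed, then $\Gamma\subset H$. Another component meeting $\Gamma$ would meet $U$ and have positive $\delta$, whereas $\delta\cdot\Gamma=\delta_0$.

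\smallskip
\emph{First case: the quadric type.} The curve $C$ is standard. So near $u$, the tangent maps embed the sheets through the points of $C$ as a holomorphic family of smooth surface germs. The general germ lies on a quadric surface, hence so does the germ at $u$. Its second fundamental form is nondegenerate by Lemma~\ref{lem:transport}(2). Therefore $\tau(H)$ lies on a smooth quadric surface.

By \eqref{eq:te} we have $t=e=1$, so $\tau(\Gamma)$ is a line on this quadric, and $g=1$. Equality holds in Lemma~\ref{lem:gauss}, and all rulings are standard.

\smallskip
\emph{Second case: the other three types.} Here $D=\delta_0+de_0/2=d+1$. Let $P$ be the space of morphisms $f'\colon\FF_e\to X$ that contract $\sigma$ to an arbitrary point. As in Lemma~\ref{lem:deform},
\[
\dim_fP\ge n+\chi(V(-\sigma))=n+2d+e+3 .
\]
Choose coordinates so that $\gamma(0)$ and $\gamma(\infty)$ are distinct points of $H$. Let $G$ be the group of automorphisms of $\FF_e$ that preserve each of the rulings over $0$ and $\infty$. It has dimension $e+3$.

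The map $(\gamma\circ p,f)\colon\FF_e\to\bU\times X$ is finite and birational onto its image. So $f$ has trivial stabilizer in $G$. Moreover, if $f_i\to f$ and $f_i\circ\alpha_i\to f$ with $\alpha_i\in G$, then $\alpha_i\to1$. Indeed, any limit of the graphs of the $\alpha_i$ lies in the fiber product of this map with itself, whose only two-dimensional component is the diagonal. Hence a small analytic slice $\Sigma\subset P$ through $f$ meets each orbit at most once. Replacing $\Sigma$ by a component, we may assume that it is irreducible of dimension at least $n+2d$.

Consider the map
\[
\Sigma\longrightarrow U\times_XU,\qquad f'\mapsto(\gamma'(0),\gamma'(\infty)).
\]
Its target is smooth of dimension $n+2d$. The point $f$ is isolated in its fiber by Corollary~\ref{cor:twopoints}. Over a general point of $X$ the map is injective, since there $\gamma'$ parametrizes the unique line of $\PP^d$ through two given points. A finite bimeromorphic map to a manifold is an isomorphism. So $\Sigma\to U\times_XU$ is a local isomorphism at $f$.

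It follows that $f'\mapsto f'(\sigma)$ is a submersion at $f$. Thus the global sections of $V$ generate $V$ along $\sigma$, and every ruling is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturated}]
By Lemma~\ref{lem:linear}, we may assume that the type is not linear. Let $v$ be a point of the closure of $H$ in $\bU$. Since $\ev$ is a submersion and $H$ is connected, we can find $u_i\in C\cap U^0$ tending to $u$, and points $v_i$ in the sheet of $u_i$ tending to $v$.

Outside the quadric type, join $u_i$ to $v_i$ by a line. A subsequence of these lines converges to a limit line through $u$ and $v$. By Lemma~\ref{lem:free}, $v\in H$. In the quadric type, join $u_i$ to $v_i$ by a chain of two lines and apply Lemma~\ref{lem:free} twice. Hence $H$ is compact.
\end{proof}

\section{Step 2: Identification of the fibers}\label{sec:step2}

By Theorem~\ref{thm:saturated}, we have $U^0=\pi^{-1}(M^0)$ for an open set $M^0\subset M$. Both maps in
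\[
M^0\xleftarrow{\ \pi\ }U^0\xrightarrow{\ \varepsilon\ }X^0
\]
are smooth and projective with connected fibers. Call two points of $X^0$ equivalent if they are joined by a chain of curves from $M^0$. The points reached from a given point by chains of a given length form an irreducible projective variety. These varieties stop growing after at most $n$ steps, so the equivalence classes are irreducible and projective.

By \cite[IV.4.16]{Kol96} and generic smoothness, there are a dense open set $X^1\subset X^0$ and a smooth projective morphism
\[
\varphi\colon X^1\to Y^1
\]
whose fibers are equivalence classes. Let $F$ be a fiber, and put $U_F=\varepsilon^{-1}(F)$ and $Z=\pi(U_F)$. Then $U_F=\pi^{-1}(Z)$, and both $U_F$ and $Z$ are projective manifolds.

The bundle $q^*T_X|_F$ is an extension of a trivial bundle by $T_F$. Hence $F$ is Fano, and $Z$ is a family of free rational curves of minimal degree on $F$. Its sheets and tangent maps are those of $U$. Since $Z$ is proper and connects $F$, we have $\rho(F)=1$ by \cite[IV.3.13.3]{Kol96}.

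\begin{theorem}\label{thm:fibers}
The manifold $F$ is one of the six manifolds in Theorem~\ref{main}, and $Z$ is its variety of lines.
\end{theorem}

\begin{proof}
Suppose that $d=1$. Then $U_F$ has Picard number two and carries two distinct smooth $\PP^1$-fibrations. So it is Fano, and by Theorem~\ref{thm:known}(1) it is the complete flag manifold of a semisimple group of rank two. Thus $F$ is one of $\PP^1$, $\PP^2$, $\PP^3$, $Q^3$, $Q^5$, $G_2/P_2$, and the curves of $Z$ are lines. They have degree $3$, which leaves $\PP^2$, $Q^3$ and $G_2/P_2$.

Suppose that $d=2$. Let $\cE=(\varepsilon_*\psi)^\vee|_F$. The section $\theta$ gives a map $\cE\to T_F$ of constant rank $w$. Let $W$ be its image.

The tangent lines of $\tau(H)$ span $\bigwedge^2W$. This is elementary for a plane and for a smooth quadric surface. For the Veronese surface it follows from the irreducibility of the $\mathrm{SL}_3$-module $\bigwedge^2S^2\CC^3$, and the property passes to linear projections. By Theorem~\ref{thm:tangent}, $W$ is integrable. As $F$ is connected by chains of curves tangent to $W$, we get $W=T_F$.

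In the linear type, $\dim F=3$ and $F\cong\PP^3$ by Theorem~\ref{thm:known}(4). In the quadric type, $F\cong Q^4$ by Theorem~\ref{thm:known}(2). In the Veronese type, the same theorem gives $F\cong LG(3,6)$ once we show that the kernel $\cK$ of $\cE\to T_F$ is zero.

Let $C$ be a fiber of $U_F\to Z$, and let $f=\ev|_C$. Along $C$, the bundle $\cE^\vee$ is the bundle of $2$-jets of $\psi$ in the direction of the sheets. By Lemma~\ref{lem:transport}, $\cK|_C$ is an extension of the trivial bundle $\ker\II$ by the bundle with fibers
\[
\big(H^0(f^*T_X(-2u))/H^0(T_C(-2u))\big)\otimes\psi_u^{-1}.
\]
The first factor forms a direct sum of copies of $\cO(-2)$, so this bundle is trivial too. Hence $\cK|_C$ is trivial for every $C$. By Theorem~\ref{thm:known}(3), $\cK\cong\cO_F^r$ for some $r\ge0$.

Now consider the extension
\[
0\to\Omega_F\to\varepsilon_*\psi|_F\to\cO_F^r\to0 .
\]
The map $\Omega_F|_C\to\Omega_C=\psi|_C$ extends to the middle term, by evaluation. So the $r$ extension classes map to zero in $H^1(C,\Omega_C)$. But $H^1(F,\Omega_F)$ is spanned by an ample class, and therefore injects into $H^1(C,\Omega_C)$. Thus the sequence splits, and $h^0(U_F,\psi)\ge r$. Since $\psi$ has degree $-2$ on the fibers of $\pi$, we conclude that $r=0$.

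In all six cases, $Z$ is open and closed in the connected variety of lines on $F$.
\end{proof}

\section{Step 3: Triviality of the cover and of the base}\label{sec:step3}

If $q$ is ramified, we have no a priori reason to expect rational curves on a compactification of $Y^1$. So we first exclude ramification, by a Chern class computation on $\bM$.

\begin{proposition}\label{prop:cover}
The morphism $q\colon X'\to X$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $U^1=\varepsilon^{-1}(X^1)$ and $M^1=\pi(U^1)$. By Theorem~\ref{thm:fibers}, all curves of $M^1$ are standard. Let $\cG$ be the relative tangent bundle of $M^1\to Y^1$. Let $\cD\subset\cG$ be the subbundle of rank $2d$ whose fiber at a curve $C$ is $H^0(N^+)$, where $N^+\cong\cO(1)^d$ is the positive part of the normal bundle of $C$. Extend $\cD$ and $\cG$ to saturated subsheaves of $T_{\bM}$.

We discard closed subsets of codimension two, so that all spaces are smooth and all saturated subsheaves are subbundles. This is compatible with $\pi$, which is equidimensional. For divisor classes, write $L\succeq L'$ if $L-L'$ is represented by an effective $\mathbb Q$-divisor disjoint from $U^1$, or from $M^1$ for classes on $\bM$.

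\smallskip
\emph{Comparison of $\cV$ and $\cD$.} The differential of $\pi$ maps $\cV$ into $\pi^*\cD$. Let $\cV'$ be the saturation of the image. The Lie bracket induces an $\cO$-linear map
\[
\cV\otimes T_\pi\longrightarrow\pi^*\cD/\cV' .
\]
At a point $u\in C\subset U^1$, we have $\cV_u=\cV'_u=H^0(N^+(-u))$. Up to sign, the map above is the derivative of this subspace of $H^0(N^+)$ with respect to $u$, so it is an isomorphism there. Taking determinants gives
\begin{equation}\label{eq:VD}
\pi^*c_1(\cD)\succeq2c_1(\cV)-d\psi .
\end{equation}

\smallskip
\emph{Comparison of $\cD$ and $\cG$.} We claim that there is a rational number $\nu>0$ with
\begin{equation}\label{eq:DG}
c_1(\cG)\succeq\nu\,c_1(\cD).
\end{equation}
The bracket $\bigwedge^2\cD\to\cG/\cD$ is a regular homomorphism, and we know its restriction to $Z$.
\begin{itemize}
\item If $F$ is a projective space, then $\cD=\cG$ and $\nu=1$.
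\item If $F$ is a quadric, then $\cD|_Z$ is the contact distribution on the Grassmannian of isotropic $2$-planes. The Pfaffian of the bracket is a map $\det\cD\to(\cG/\cD)^{\otimes d}$. So $\nu=1+1/d$.
\item If $F=G_2/P_2$, then $Z=Q^5$ and $\cD|_Z$ is Cartan's distribution with growth vector $(2,3,5)$. Let $\cD_2$ be the saturation of $\cD+[\cD,\cD]$. The brackets $\det\cD\to\cD_2/\cD$ and $\cD\otimes(\cD_2/\cD)\to\cG/\cD_2$ give $\nu=5$.
\item If $F=LG(3,6)$, then $Z$ parametrizes isotropic $2$-planes $\ell\subset\CC^6$. On it, $\cD=\Hom(\ell,\ell^\perp/\ell)$ and $\cG/\cD=S^2\ell^\vee$. The Pfaffian of the bracket is a quadratic form on $(\cG/\cD)^\vee$ with values in $\det\cD^\vee$. On $Z$ it is the determinant on $S^2\ell$, which is nondegenerate. Its discriminant gives $2c_1(\cG/\cD)\succeq3c_1(\cD)$. So $\nu=5/2$.
\end{itemize}
In each case the determinants that we used vanish nowhere on $M^1$. This proves \eqref{eq:DG}.

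\smallskip
\emph{Conclusion.} On $U_F$, the relations \eqref{eq:VD} and \eqref{eq:DG} are equalities, and $c_1(\cV)\equiv\delta+\frac d2\psi$ by Lemma~\ref{lem:canonical}. Hence
\[
K_Z+2\nu\delta|_Z\equiv0 .
\]
Let $Y$ be a smooth projective compactification of $Y^1$. Choose a resolution $N\to\bM$ on which the map to $Y$ is regular, and which is an isomorphism over $M^1$ and outside codimension two. Let $L_0$ be ample on $N$. Since $\delta$ is nef, Theorem~\ref{thm:positivity} applies to $L=2\nu\delta+sL_0$ for every rational $s>0$. Letting $s\to0$, we see that $2\nu\delta-c_1(\cG)$ is pseudoeffective on $N$.

The images of test curves $\Gamma$ lift to a covering family of curves on $N$. Therefore, by \eqref{eq:DG}, \eqref{eq:VD} and Corollary~\ref{cor:test},
\[
2\nu\,\delta\cdot\Gamma\ \ge\ \pi^*c_1(\cG)\cdot\Gamma\ \ge\ \nu\big(2c_1(\cV)-d\psi\big)\cdot\Gamma\ \ge\ 2\nu\,(\delta+R)\cdot\Gamma .
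\]
So $R=0$. If $q$ were ramified along a divisor, then any divisor of $\cU$ dominating it would lie in $R$. By purity of the branch locus, $q$ is \'etale. Fano manifolds are simply connected, so $q$ is an isomorphism.
\end{proof}

The next statement plays the role of the obstruction for projective bundles in \cite[Theorem 1.4]{ABC26}. We replace the choice of a subbundle made there by two successive minimizations. No control of the degenerate fibers is then needed.

\begin{proposition}\label{prop:base}
The variety $Y^1$ is a point.
\end{proposition}

\begin{proof}
Identify $X'$ with $X$, and suppose that $\dim Y^1>0$. Since $X$ is rationally connected, there are maps $y\colon\PP^1\to X$ meeting $X^1$ for which $\varphi\circ y$ is nonconstant. Choose one of least degree.

The sheets over $X^1$ are rational, so $y$ lifts to a map $\gamma\colon\PP^1\dashrightarrow U$ by \cite{GHS}. The general rulings of any lift lie in varying fibers of $\varphi$. They sweep out a surface, so $\delta(\gamma)>0$. Choose a lift with $\delta(\gamma)$ minimal, and let $(S,\sigma,f)$ be its minimal model.

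We claim that $e\ge0$. Otherwise Riemann--Roch gives
\[
h^0(S,\sigma-\Phi)\ge\chi(\sigma-\Phi)=\sigma^2>0 .
\]
An effective divisor in this class contains a section $\sigma'$. As $A$ is nef, $A\cdot\sigma'\le A\cdot\sigma-(d+2)$. The maps $f|_{\sigma'}$ and $y$ induce the same rational map to $Y^1$. This contradicts the choice of $y$.

Now \eqref{eq:D} gives $D\ge\delta(\gamma)>0$. Fix $b$ in the domain of $\gamma$. By Lemma~\ref{lem:deform}, there is a nonconstant one-parameter family of lifts $\gamma'$ of $y$ with $\gamma'(b)=\gamma(b)$ and $\delta(\gamma')=\delta(\gamma)$.

Apply Mori's bend and break \cite{Mor79} to these maps $\PP^1\to\bU$. Some limit of their graphs consists of the graph of a map $\gamma''$ with $\ev\circ\gamma''=y$, together with curves in fibers of $\ev$. One of these curves passes through $\gamma(b)\in U$, so it has positive $\delta$. Since $\delta$ is nef, $\delta(\gamma'')<\delta(\gamma)$. The preimage of $X^1$ in $\bU$ lies in $U$, so $\gamma''$ is again a lift to $U$. This contradicts the choice of $\gamma$.
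\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be 2-Fano with $m(X)\le3$. Corollary~\ref{cor:test} excludes $m(X)=1$. Propositions~\ref{prop:cover} and \ref{prop:base} give $X=F$, so $X$ is in the list by Theorem~\ref{thm:fibers}.

Conversely, the six manifolds are 2-Fano by \cite{AC13}. They are covered by lines, and their indices are $3$ in case (1) and $4$ in case (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorems~\ref{main} and \ref{thm:known}(4) give $4\le m(X)\le n-1$. Suppose that $m(X)=n-1$ and $\rho(X)\ge2$. By \cite[Theorem 1.4]{CD}, $X$ is the blowup of $\PP^n$ along a smooth subvariety of codimension two. Let $B$ be a curve in the center, and let $\mathcal N$ be the normal bundle of the center, which is ample. The blowup formula of \cite{dJS06} shows that $\ch_2(X)$ has degree $-\frac12\deg\mathcal N|_B<0$ on the preimage of $B$. So $X$ is not 2-Fano.
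\end{proof}

\section{Appendix: Towards the case $m(X)=4$}\label{sec:appendix}

Neither the finiteness nor the homogeneity in Theorem~\ref{main} extends to $m(X)=4$. Let $X\subset\PP^8$ be a smooth intersection of two quadrics, with hyperplane class $h$. Then
\[
-K_X=5h,\qquad \ch_2(X)=\tfrac12(9-4-4)h^2=\tfrac12h^2,
\]
and $X$ is covered by lines. So $X$ is 2-Fano with $m(X)=4$. These sixfolds are not homogeneous, and they vary in moduli.

The hypothesis $d\le2$ entered our argument in two ways.
\begin{itemize}
\item It makes the terms $2-a_j/2$ in \eqref{eq:D} nonnegative. On minimal models this still holds for $d=3$, but it can fail for larger $d$.
\item It forces the compact sheets to be projective spaces or quadric surfaces, on which Step 1 depends. For $d=3$, other del Pezzo threefolds occur. In the example above, the general sheet is an intersection of two quadrics in $\PP^5$.
\end{itemize}
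Without Step 1, the minimal curve $y$ in Proposition~\ref{prop:base} might lie in the locus where the sheets degenerate. The limit $\gamma''$ could then consist entirely of non-free curves, and Lemma~\ref{lem:deform} would not apply to it. We do not know how to overcome this, and we leave Question~\ref{question} unanswered for $4\le m(X)\le\dim X-2$.

\end{document}
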